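\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\tp}{\tilde p}
\newcommand{\hB}{\hat B}

\begin{document}

\begin{center}
{\Large\bf Super Stable Limits of Lotka--Volterra Models:\\[3pt]
the Full Range of Kernels}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the spatial Lotka--Volterra model on $\Z^d$ with a kernel attracted
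to a strictly $\alpha$-stable law. We prove that the rescaled model converges to
a super stable process whenever $d\ge\alpha$, and that this fails when
$d<\alpha$. The kernel need not be symmetric, and the slowly varying part of its
normalization is arbitrary. The competition parameters may be as far from the
voter point as $1/(Nq(N))$, where $q(N)$ is the probability that three walks
avoid each other up to time $N$. In the recurrent case this contains the theorem
of He (2008) and the planar theorem of Cox, Merle and Perkins (2010). The result
extends to general perturbations of the voter model. As an application we find
the survival asymptotics of the voter model for all these kernels, which settles
the leading order of a density question left open by Yu (2025).
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60K35, 60J68; secondary 60F17.

\noindent\textit{Key words and phrases.} Lotka--Volterra model, voter model
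perturbation, super stable process, domain of attraction, coalescing random walk.

\section{Introduction}

\subsection{Motivation}

A rare type in the voter model behaves on large scales like a critical branching
population. Cox, Durrett and Perkins \cite{CDP00} proved that for $d\ge2$ its
rescaled empirical measure converges to super-Brownian motion. Cox and Perkins
extended this to the Lotka--Volterra model of Neuhauser and Pacala \cite{NP99},
first for $d\ge3$ \cite{CP05} and then for $d=2$ \cite{CP08}. With time sped up
by $N$, the parameters in these two theorems lie within $O(1/N)$ and
$O(\log N/N)$ of the voter point. Cox, Merle and Perkins \cite{CMP10} found that
in the plane a perturbation which treats the two types alike is felt only at the
larger size $(\log N)^3/N$. Their limit theorem at that size led to a proof of
coexistence, and it was extended to finite range perturbations in \cite{CP23}.
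All this work concerns symmetric kernels of finite variance.

He \cite{He} considered symmetric kernels attracted to a rotation invariant
$\alpha$-stable law, with normalizing function $b(t)$. He obtained a super stable
limit when the walk is transient. In the recurrent case his theorem requires
$d=\alpha=1$, $b(t)=t$, and parameters within $O(\log N/N)$ of the voter point.
It leaves out the other recurrent kernels with $d=\alpha=1$, the planar kernels
of infinite variance, and the larger parameter window of \cite{CMP10}.

We remove these restrictions, as well as the symmetry of the kernel. The earlier
proofs in the critical dimension compare the model with a voter model over a
time which is short enough for the perturbation to be negligible, but long enough
for non-collision probabilities to be close to their values at time $N$. For a
general $b$, such as $b(t)=t\exp(-(\log t)^{2/3})$ in $d=1$, there is no such
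time. We therefore estimate the effect of the perturbation on a dual process at
all scales at once.

The dual takes values in Boolean functions, in the spirit of
\cite{Gr86,CDP13,SS18}. The role of three non-colliding walks comes from
\cite{CMP10}. Our main step, Proposition \ref{p:key}, passes from a first order
estimate to a bound on the whole dual semigroup. It adapts the dyadic argument
behind the multiplicative sewing lemma \cite{FPM08}. The limit is then identified
by Kurtz's method of averaged test functions \cite{Ku75}.

\subsection{The model}

Let $p$ be a probability on $\Z^d$, and let $B_t$ be the rate one walk with step
law $p$ started at $0$. Throughout the paper we assume the following.

\medskip\noindent{\bf(A1)} $p(0)=0$ and the support of $p$ generates the group
$\Z^d$. There are a strictly $\alpha$-stable L\'evy process $Y$, $0<\alpha\le2$,
with $Y_1$ not concentrated on an affine hyperplane, and a continuous increasing
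function $b$, positive on $(0,\infty)$ and regularly varying of index $1/\alpha$,
such that $-B_t/b(t)\Rightarrow Y_1$ as $t\to\infty$.
\medskip

The minus sign appears because $B$ traces ancestry backwards in time. We identify
$\xi\in\{0,1\}^{\Z^d}$ with the set $\{x:\xi(x)=1\}$, and put
$f_i(x,\xi)=\sum_ep(e)1_{\{\xi(x+e)=i\}}$. In the Lotka--Volterra model with
parameters $\alpha_0,\alpha_1\ge0$, the spin at $x$ makes the transitions
\[
0\to1\ \text{ at rate } f_1(f_0+\alpha_0f_1),\qquad
1\to0\ \text{ at rate } f_0(f_1+\alpha_1f_0).
\]
The choice $\alpha_0=\alpha_1=1$ gives the voter model.

Let $\{\hB^x_t:x\in\Z^d\}$ be coalescing rate one walks with step law $p$ and
$\hB^x_0=x$. Let $e,e'$ have law $p$ and be independent of each other and of the
walks. Define
\begin{gather*}
h(t)=P(\hB^0_t\ne\hB^e_t),\qquad
\beta(t)=P(\hB^e_t=\hB^{e'}_t\ne\hB^0_t),\\
q(t)=P(\hB^0_t,\hB^e_t,\hB^{e'}_t\text{ are distinct}).
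\end{gather*}
Let $N\to\infty$ along any real sequence, and let $\xi^N$ be the model with
parameters $\alpha^N_0,\alpha^N_1$. Set
\begin{equation}\label{XN}
N'=Nh(N),\qquad X^N_t=\frac1{N'}\sum_{x\in\xi^N_{Nt}}\delta_{x/b(N)}.
\end{equation}
This process takes values in $M(\R^d)$, the finite measures with the weak
topology. Our remaining assumptions are these.

\medskip\noindent{\bf(A2)} $\xi_0^N$ is finite and $X^N_0\to X_0$ in $M(\R^d)$.

\medskip\noindent{\bf(A3)} $Nh(N)|\alpha_0^N-\alpha_1^N|$ and
$Nq(N)|\alpha_i^N-1|$, $i=0,1$, are bounded, and
\[
\theta_N:=N\big[(\alpha_0^N-\alpha_1^N)\beta(N)+(1-\alpha_1^N)q(N)\big]\to\theta\in\R .
\]

Let $\cA$ be the generator of $Y$. The super stable process with branching rate
$c>0$ and drift $\theta$ is the continuous $M(\R^d)$-valued process $X$ such
that, for each $\phi\in C_b^\infty(\R^d)$,
\begin{equation}\label{MP}
X_t(\phi)-X_0(\phi)-\int_0^tX_s(\cA\phi+\theta\phi)\,ds
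\end{equation}
is a local martingale with square function $c\int_0^tX_s(\phi^2)\,ds$. This
determines its law $P^{c,\theta}_{X_0}$; see Theorem II.5.1 and Remark II.5.13 of
\cite{P02}. Convergence of processes always refers to the Skorokhod topology.

\subsection{Main results}

\begin{theorem}\label{t:LV}
Assume (A1)--(A3) and $d\ge\alpha$. Then the law of $X^N$ converges weakly to
$P^{2,\theta}_{X_0}$. If $p$ is symmetric, then
\begin{equation}\label{sym}
\theta_N=\frac N2\Big[(\alpha_0^N-\alpha_1^N)h(N)+(2-\alpha_0^N-\alpha_1^N)q(N)\Big]+o(1).
\end{equation}
\end{theorem}

\begin{remark}
If $p$ is symmetric and transient, $h$ tends to the escape probability, and we
recover Theorem 1.1 of \cite{He} after multiplying the masses by that constant.
Suppose $p$ is symmetric and recurrent, and let $1/\hat p$ be the density of
$Y_1$ at $0$. Lemma \ref{l:slow} and the local limit theorem give
\[
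h(t)\sim\hat p\Big/\int_1^tb(s)^{-d}ds,\qquad q(t)=o(h(t)).
\]
For $d=1$ and $b(t)=t$ we thus obtain Theorem 1.2 of \cite{He} in a strictly
wider window, and we find that its drift constant $\gamma^*$ equals $\hat p/2$.
For planar kernels of finite variance, $q(t)$ is asymptotic to a multiple of
$(\log t)^{-3}$ \cite{CMP10}, and we obtain Theorem 1.5 of \cite{CMP10}.
\end{remark}

Each of the two terms in \eqref{sym} can have any real limit, so both scales in
(A3) are the ones at which the perturbation is felt. We do not treat sequences
for which the two terms diverge and cancel. The condition on the dimension is
necessary.

\begin{theorem}\label{t:sharp}
Assume (A1) and $d<\alpha$. Define $X^N$ from the voter model with finite initial
states as in \eqref{XN}, but with an arbitrary normalization $N'\to\infty$. Then
the law of $X^N$ does not converge to any $P^{c,\theta}_{X_0}$ with $c>0$ and
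$X_0\ne0$.
\end{theorem}

We deduce Theorem \ref{t:LV} from a general result. Let $\cB$ be the countable
set of functions $F:\{0,1\}^{\Z^d}\to\{0,1\}$ which depend on finitely many
coordinates and satisfy $F(\emptyset)=0$. Let $S(F)$ be the set of coordinates on
which $F$ really depends, and write
\[
|F|=\#S(F),\qquad \operatorname{rad}F=\max_{a\in S(F)\cup\{0\}}|a|,\qquad
\ell(F)=\sum_aF(\{a\}).
\]
The functions with $|F|=1$ are the coordinates $I_x(\xi)=\xi(x)$. Let $\hat F_t$
be obtained from $F$ by replacing each variable $\xi(a)$ by $\xi(\hB^a_t)$, and
put $\tau(F)=\inf\{t\ge0:|\hat F_t|=1\}$.

Fix $k\ge1$. Let $v_N\to1$, and let $\pi_N$ be finite measures on
$\{g\in\cB:|g|\le k\}$, whose elements we call \emph{rules}. In the
\emph{perturbed voter model} $\xi^N$, each spin $\xi(x)$ is replaced by
$\xi(x+e)$ at rate $v_Np(e)$, and by $g(\xi-x)$ at rate $\pi_N(g)$. We assume:

\medskip\noindent{\bf(P1)} There is $\gamma>0$ such that, for every $\kappa>0$
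and all $0\le t\le N$,
\[
\sum_g\pi_N(g)(1+\operatorname{rad}g)^\gamma\le C_\kappa N^{\kappa-1},\qquad
\sum_g\pi_N(g)P(\tau(g)>t)\le\frac{C_\kappa}N\Big(\frac N{1+t}\Big)^\kappa .
\]
{\bf(P2)} $\ N\sum_g\pi_N(g)\big(E\,\ell(\hat g_N)-1\big)\to\theta\in\R$.

\begin{theorem}\label{t:gen}
Assume (A1), (P1), (P2) and $d\ge\alpha$, and define $X^N$ by \eqref{XN}. Under
(A2), the law of $X^N$ converges weakly to $P^{2,\theta}_{X_0}$. If only
$X_0^N(1)\to z<\infty$ is assumed in place of (A2), then $X^N(1)$ converges in
law to the diffusion $dZ=\theta Z\,dt+\sqrt{2Z}\,dW$ with $Z_0=z$.
\end{theorem}

Remark \ref{r:fr} shows how finite range perturbations of the kind studied in
\cite{CP23} fit into this framework.

For the application, let $\xi^0_t$ be the voter model started from $\{0\}$, and
let $\rho(t)=P(\xi_t^0\ne\emptyset)$. By duality, $\rho(t)$ is also the density
of coalescing walks started from every site.

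\begin{theorem}\label{t:voter}
Assume (A1) and $d\ge\alpha$. As $t\to\infty$,
\[
\rho(t)\sim\frac1{th(t)},\qquad
P\big(|\xi^0_t|>u\,th(t)\ \big|\ \xi^0_t\ne\emptyset\big)\to e^{-u}\quad(u>0).
\]
\end{theorem}

This is due to Bramson and Griffeath \cite{BG80} for simple random walk, to Cox
and Perkins \cite{CP04} for finite variance, and to He \cite{He} for
$b(t)=t^{1/\alpha}$. For the density in the symmetric transient case see also
\cite{HLYZ}. Yu \cite{Yu} found the density, with error bounds, for symmetric
kernels on $\Z$ with $\alpha\le1$. In the recurrent case he needs an extra
condition on $b$, and he leaves open both its removal and the non-symmetric case.
Theorem \ref{t:voter} covers both, without error bounds.

Section 2 contains random walk estimates and the duality. Theorem \ref{t:gen} is
proved in Section 3, Theorems \ref{t:LV} and \ref{t:sharp} in Section 4, and
Theorem \ref{t:voter} in Section 5.

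\section{Preliminaries}

We use Karamata's theorems and Potter's bounds \cite{BGT} freely. In particular,
if $f$ is positive, nonincreasing and slowly varying on $[0,\infty)$, and $u$ is
regularly varying of positive index and locally bounded away from $0$ and
$\infty$ on $[1,\infty)$, then
\begin{equation}\label{potter}
\frac{f(t)}{f(N)}\le C_\kappa\Big(\frac N{1+t}\Big)^\kappa\quad(0\le t\le N,\ \kappa>0),
\qquad \sum_{1\le2^j\le t}u(2^j)\le Cu(t)\quad(t\ge1).
\end{equation}

\subsection{Random walk estimates}

Let $p_t$ be the law of $B_t$, and $\tp_t$ the law of the difference of two
independent copies of $B_t$. By Cauchy--Schwarz, $\tp_t(z)\le\tp_t(0)$. Fix
$0<\gamma\le\alpha/(2d+\alpha)$.

\begin{lemma}\label{l:rw}
For $t\ge1$ and $z\in\Z^d$,
\begin{gather}
E\sup_{s\le t}|B_s|^\gamma\le Cb(t)^\gamma,\qquad
C^{-1}b(t)^{-d}\le\tp_t(0)\le Cb(t)^{-d},\label{mom}\\
\sum_x|p_t(x+z)-p_t(x)|\le C\big(|z|/b(t)\big)^\gamma.\label{shift}
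\end{gather}
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $p$. By (A1),
$t(1-\chi(\eta/b(t)))$ converges locally uniformly to the characteristic exponent
of $-Y_1$, whose real part is positive for $\eta\ne0$. Taking $|\eta|=1$ shows
that near the origin both $|1-\chi(\eta)|$ and $1-\operatorname{Re}\chi(\eta)$
are comparable to $1/b^{-1}(1/|\eta|)$. Also $\operatorname{Re}\chi<1$ on
$[-\pi,\pi]^d\setminus\{0\}$. Potter's bounds now give
\begin{align*}
t\,|1-\chi(\eta/b(t))|&\le C|\eta|^{\alpha/2}&&\text{for }|\eta|\le1,\\
t\,(1-\operatorname{Re}\chi(\eta/b(t)))&\ge c|\eta|^{\alpha/2}
&&\text{for }|\eta|\ge1,\ \eta\in b(t)[-\pi,\pi]^d.
\end{align*}
The first bound, the truncation inequality for characteristic functions and
Etemadi's maximal inequality yield
\[
P\Big(\sup_{s\le t}|B_s|>ub(t)\Big)\le Cu^{-\alpha/2},\qquad u\ge1.
\]
This proves the moment bound. By Cauchy--Schwarz it also gives the lower bound on
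$\tp_t(0)=\sum_xp_t(x)^2$. The second bound and Fourier inversion give
$p_t(x)\le Cb(t)^{-d}$, hence the upper bound on $\tp_t(0)$, and also
$|p_t(x+z)-p_t(x)|\le C|z|b(t)^{-d-1}$. If $0<|z|\le b(t)$ and $u\ge2$, splitting
the sum in \eqref{shift} at $|x|=ub(t)$ bounds it by
$Cu^d|z|/b(t)+Cu^{-\alpha/2}$. Take $u=2(b(t)/|z|)^{2/(2d+\alpha)}$. For other
$z$ the claim is trivial.
\end{proof}

Let $H_t(z)$ be the probability that two independent walks with initial
difference $z$ meet by time $t$. Put
\[
R(t)=\sum_zH_t(z),\qquad G(t)=\int_0^t\tp_s(0)\,ds.
\]
Thus $R$ is the mean range of the difference walk. That walk jumps at rate $2$,
and by time reversal a jump at time $s$ lands on a new site with probability
$h(s)$. Hence $R(t)=1+2\int_0^th(s)ds$.

\begin{lemma}\label{l:slow}
Assume $d\ge\alpha$.
\begin{enumerate}
\item[(a)] $\sup_{t\ge0}\tp_t(0)R(1+t)<\infty$, and $\tp_{rt}(0)R(t)\to0$ as
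$t\to\infty$ for each $r>0$.
\item[(b)] Start $j\ge2$ independent walks from random points which are distinct
with positive probability. The probability $f(t)$ that no two of them meet by
time $t$ is slowly varying. In particular $h$ and $q$ are slowly varying, and
$R(t)\sim2th(t)$.
\item[(c)] $h(t)\sim1/(2G(t))$ and $q(t)\le\sqrt2\,h(t)^{3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The strong Markov property gives $H_t(z)G(t)\le\int_0^{2t}\tp_s(z)ds$, so
$R(t)\le2t/G(t)$. By \eqref{mom}, for each $\epsilon\in(0,1)$,
\[
\liminf_{t\to\infty}\frac{G(t)}{tb(t)^{-d}}\ge c\int_\epsilon^1u^{-d/\alpha}du .
\]
The right side diverges as $\epsilon\to0$ because $d\ge\alpha$. So
$R(t)=o(b(t)^d)$, and (a) follows from \eqref{mom}.

(b) The Markov property at time $t/2$ gives
\[
f(t)-f(2t)\le\epsilon(t)f(t/2),\qquad \epsilon(t)=\tbinom j2\tp_{t/2}(0)R(t)\to0.
\]
Choose $t_0$ such that $\epsilon(t)\le1/4$ for $t\ge t_0$. Suppose that
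$f(t_1)\ge f(t_1/2)/2$ for some $t_1\ge t_0$. Then
$f(2t_1)\ge(1-2\epsilon(t_1))f(t_1)\ge f(t_1)/2$. By induction
$f(2^{i+1}t_1)/f(2^it_1)\to1$, so the monotone function $f$ is slowly varying.

The supposition holds with $t_1=t_0$ if the starting points are far enough apart.
From any distinct points the walks can reach such a position by time $1$, without
meeting, with positive probability. Indeed, take $e$ with $p(e)>0$, label the
points so that $x_i\cdot e$ is nondecreasing, and for $i=j,j-1,\dots,1$ let the
$i$th walk make $in$ steps equal to $e$, with $n$ large. So in general $f$ is
bounded below by a slowly varying function. It cannot then lose a factor $2$ at
every large dyadic step, and the supposition holds for some $t_1$.

(c) The last exit decomposition reads
$1=\tp_t(0)+2\int_0^t\tp_s(0)h(t-s)ds$. The function $G$ is slowly varying, since
$t\tp_t(0)=o(G(t))$. Taking Laplace transforms gives $2G(t)h(t)\to1$. Next, for
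independent $Z_1,Z_2,Z_3$ and events $A_{ij}\in\sigma(Z_i,Z_j)$, two applications
of Cauchy--Schwarz give the Loomis--Whitney inequality
$P(A_{12}\cap A_{13}\cap A_{23})^2\le P(A_{12})P(A_{13})P(A_{23})$. Apply it to
independent walks from $0,e,e'$, and use $P(\hB^e_t\ne\hB^{e'}_t)\le2h(t)$.
\end{proof}

\begin{lemma}\label{l:stop}
Let $A\subset\Z^d$ have at most $k+1$ points, and let
$D_t=\max_{a\in A}|\hB^a_t|$. For every stopping time $\tau$ of the coalescing
system,
\[
ED_{\tau\wedge t}^\gamma\le C(1+D_0)^\gamma+C\sum_{1\le2^j\le t}P(\tau>2^j)\,b(2^j)^\gamma.
\]
\end{lemma}

\begin{proof}
Bound $D_{\tau\wedge t}$ by $D_0$ plus the oscillations of the walks over $[0,1]$
and over those intervals $[2^j,2^{j+1}]$ for which $2^j\le t$ and $\tau>2^j$. Then
use $\gamma\le1$, the Markov property and \eqref{mom}.
\end{proof}

\subsection{Duality}

In Theorem \ref{t:gen} we may take $v_N=1$. Dividing all rates by $v_N$ preserves
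(P1) and (P2), and the time change $t\mapsto v_Nt$ does not affect convergence to
a continuous limit. We drop the index $N$ from $\pi_N$ and $\xi^N$, and write
$|\pi|$ for the total mass of $\pi$.

Build the process from Poisson clocks, regarding a voter step as the rule $I_e$
applied at rate $p(e)$. Let $F^{x,g}$ be $F$ with the variable $\xi(x)$ replaced
by $g(\xi-x)$. Reading the clocks backwards from time $t$ expresses $F(\xi_t)$ as
$F_t(\xi_0)$. Here $(F_t)$ is a Markov chain on $\cB$ with $F_0=F$. For each
$x\in S(F_t)$ it jumps to $F_t^{x,g}$ at the rate of the rule $g$. Voter steps do
not increase $|F_t|$, and other rules increase it by at most $k$. So $|F_t|$ is
dominated by a branching process, the chain does not explode, and
\[
m(t):=E|(I_0)_t|^2\le e^{C|\pi|t}.
\]
Let $\sT_t$ be the transition matrix of this chain. Let $\sV_t$ be the one for
$\pi=0$, so that $\sV_t(F,\cdot)$ is the law of $\hat F_t$. The two generators
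differ by the matrix
\[
\sW(F,\cdot)=\sum_{x\in S(F)}\sum_g\pi(g)(\delta_{F^{x,g}}-\delta_F).
\]

We treat signed measures $\mu$ on $\cB$ as row vectors, and set
\[
|\mu|=\sum_F|\mu(F)|,\qquad\|\mu\|=\sum_F|\mu(F)|\,|F|^2,\qquad\iota=\delta_{I_0}.
\]
When all chains use the same clocks,
$S(F_t)\subset\bigcup_{x\in S(F)}S((I_x)_t)$. Minkowski's inequality therefore
gives the last of the bounds
\begin{equation}\label{contr}
|\mu\sV_t|\le|\mu|,\qquad\|\mu\sV_t\|\le\|\mu\|,\qquad\|\mu\sT_t\|\le m(t)\|\mu\|.
\end{equation}
Two distinct points of $S(\hat F_t)$ are the positions of two walks which have
not met. Hence, for $f\ge0$,
\begin{equation}\label{pair}
E\sum_{a\ne a'\in S(\hat F_t)}f(a-a')\le|F|^2\,\tp_t(0)\sum_zf(z).
\end{equation}

For a finite $\xi$ write $X=\frac1{N'}\sum_{x\in\xi}\delta_{x/b(N)}$. For bounded
$\phi$ and $\|\mu\|<\infty$ define
\[
\Gamma_\xi(\mu,\phi)=\frac1{N'}\sum_x\phi\Big(\frac x{b(N)}\Big)\sum_F\mu(F)F(\xi-x).
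\]
Then $\Gamma_\xi(\iota,\phi)=X(\phi)$, and duality reads
$E_\xi\Gamma_{\xi_t}(\mu,\phi)=\Gamma_\xi(\mu\sT_t,\phi)$. Let $\xi^y$ be $\xi$
flipped at $y$. The flip changes $F(\xi-x)$ for at most $|F|$ values of $x$, so
\begin{equation}\label{lip}
|\Gamma_{\xi^y}(\mu,\phi)-\Gamma_\xi(\mu,\phi)|\le\frac{\|\phi\|_\infty\|\mu\|}{N'},\qquad
|\Gamma_\xi(\mu,\phi)|\le\|\phi\|_\infty\|\mu\|X(1).
\end{equation}

\begin{lemma}\label{l:lin}
For $t>0$, the difference between $\Gamma_\xi(\mu\sV_t,\phi)$ and its linear part
\[
\frac1{N'}\sum_{y\in\xi}\sum_F(\mu\sV_t)(F)\sum_aF(\{a\})\,\phi\Big(\frac{y-a}{b(N)}\Big)
\]
is at most $\|\phi\|_\infty X(1)^2\,N'\tp_{t/2}(0)\,\|\mu\sV_{t/2}\|$ in absolute value.
\end{lemma}

\begin{proof}
Every $F\in\cB$ satisfies
$|F(\xi)-\sum_aF(\{a\})\xi(a)|\le\sum_{a\ne a'\in S(F)}\xi(a)\xi(a')$. Sum this
over the translates of $\xi$. Then apply \eqref{pair} over the last $t/2$ units
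of time, with $f(z)=\sum_x\xi(x)\xi(x+z)$, whose sum is $|\xi|^2$.
\end{proof}

\section{Proof of Theorem \ref{t:gen}}

In this section $d\ge\alpha$, and constants do not depend on $N$. We decrease
$\gamma$ so that both (P1) and Lemma \ref{l:rw} apply. Put
$\kappa=\gamma/(4\alpha)$, which is less than $1/4$, and
\[
\lambda(t)=\frac1N\Big(\frac N{1+t}\Big)^\kappa,\qquad\omega(t)=\Big(\frac tN\Big)^{3/4}.
\]

\subsection{First order estimates}

The effect of one application of a rule, seen a time $s$ later, is described by
\[
\nu_s=\iota\sW\sV_s=\sum_g\pi(g)(\delta_g-\iota)\sV_s.
\]
This measure is carried by $\{|F|\le k\}$. For a rule $g$ let $\tau=\tau(g)$, and
define $D_t$ as in Lemma \ref{l:stop} with $A=S(g)\cup\{0\}$. Since
$\kappa<\gamma/\alpha$, that lemma, (P1) and \eqref{potter} give
\begin{equation}\label{Dpi}
\sum_g\pi(g)ED_{\tau\wedge s}^\gamma\le C\lambda(s)\,b(1+s)^\gamma,\qquad0\le s\le N.
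\end{equation}

\begin{lemma}\label{l:nu}
$|\nu_s|\le C\lambda(s)$ for $0\le s\le N$.
\end{lemma}

\begin{proof}
For $s\le2$ use $|\nu_s|\le2|\pi|\le C\lambda(0)$. Let $s>2$ and
$\sigma=\tau\wedge(s/2)$. By the strong Markov property,
\[
(\delta_g-\iota)\sV_s=E\big[(\delta_{\hat g_\sigma}-\delta_{I_{\hB^0_\sigma}})\sV_{s-\sigma}\big].
\]
On $\{\tau\le s/2\}$ we have $\hat g_\sigma=I_Z$ with $|Z|\le D_\tau$. The measure
in brackets is then a difference of two translates of $p_{s-\tau}$. So
\eqref{shift} gives
\[
|(\delta_g-\iota)\sV_s|\le2P(\tau>s/2)+Cb(s)^{-\gamma}ED_{\tau\wedge s}^\gamma .
\]
Sum over $g$, using (P1) and \eqref{Dpi}.
\end{proof}

The next proposition shows that this cancellation survives in the presence of
other variables. Let
\[
\sJ_t=\int_0^t\sV_u\sW\sV_{t-u}\,du.
\]

\begin{proposition}\label{p:first}
There is $C_1$ such that $\|\delta_F\sJ_t\|\le C_1|F|^4\omega(t)$ for all
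$F\in\cB$ and $t\le N$.
\end{proposition}

\begin{proof}
The measures involved are carried by functions of at most $(k+1)|F|$ variables,
and $\int_0^t\lambda(u\wedge(t-u))du\le C(t/N)^{1-\kappa}\le C\omega(t)$. By
\eqref{contr} it is therefore enough to prove
\begin{equation}\label{goal}
|\delta_F\sV_u\sW\sV_w|\le C|F|^2\lambda(w),\qquad0\le w\le u\le N.
\end{equation}

Fix $F'\in\cB$ and $x\in S(F')$. Given $g\in\cB$ and points
$\mathbf y=(y_a)_{a\in S(F')\setminus\{x\}}$, let $F'[g,\mathbf y]$ be $F'$ with
$\xi(x)$ replaced by $g(\xi-x)$ and each other $\xi(a)$ replaced by $\xi(y_a)$.
Let $\mu_s$ be the image of
\[
\nu_s\otimes\operatorname{Law}\big((\hB^a_s)_{a\in S(F')\setminus\{x\}}\big)
\]
under $(g,\mathbf y)\mapsto F'[g,\mathbf y]$. Then $|\mu_s|\le|\nu_s|$, and
$\mu_0$ is the term of $\sW(F',\cdot)$ belonging to $x$.

To pass from $\mu_s$ to $\mu_s\sV_r$, one moves the points $x+S(g)$ and
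$\mathbf y$ by a single coalescing system. To pass from $\mu_s$ to $\mu_{s+r}$,
one moves them by two independent coalescing systems. These evolutions can be
coupled to agree until a walk of the first family meets a walk of the second.
Hence
\[
|\mu_s\sV_r-\mu_{s+r}|\le\sum_{a\in S(F')\setminus\{x\}}f_{s,r}(x-a),
\]
where
\[
f_{s,r}(y)=2\sum_g|\nu_s(g)|\sum_{z\in S(g)}EH_r(y+z-B_s).
\]
The function $f_{s,r}$ does not depend on $F'$ or $x$, and
$\sum_yf_{s,r}(y)\le C\lambda(s)R(r)$ by Lemma \ref{l:nu}.

Put $s_j=(2^j-1)\wedge w$ for $j\ge0$. Telescoping and \eqref{contr} give
\[
|\mu_0\sV_w|\le|\mu_w|+\sum_{j:\,s_j<w}|\mu_{s_j}\sV_{s_{j+1}-s_j}-\mu_{s_{j+1}}|.
\]
Sum over $x\in S(F')$, take $F'=\hat F_u$, and average using \eqref{pair}. The
left side of \eqref{goal} is then at most
\[
C|F|\lambda(w)+C|F|^2\tp_u(0)\sum_{1\le2^j\le1+w}\lambda(2^j-1)R(2^j).
\]
The function $t^{-\kappa}R(t)$ is regularly varying of positive index. By
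\eqref{potter} the last sum is at most $C\lambda(w)R(1+w)$. Finally,
$\tp_u(0)R(1+w)\le C$ by Lemma \ref{l:slow}(a), since $w\le u$.
\end{proof}

\subsection{The key result}

In the recurrent case $N|\pi|$ may diverge, so the expansion of $\sT_t$ in powers
of $\sW$ cannot be bounded term by term using $|\pi|$ alone. Nevertheless the
remainder
\[
\sQ_t=\sT_t-\sV_t-\sJ_t
\]
is of second order in $\omega(t)$.

\begin{proposition}\label{p:key}
There are $\epsilon_0\in(0,1)$ and $C$ such that, for $t\le\epsilon_0N$ and $F\in\cB$,
\[
m(t)\le\tfrac32,\qquad\|\delta_F(\sT_t-\sV_t)\|\le C|F|^4\omega(t),\qquad
\|\delta_F\sQ_t\|\le C|F|^6\omega(t)^2.
\]
\end{proposition}

\begin{proof}
The zero function is absorbing, so we may assume $|F|\ge1$. Let
\[
\Delta_1(t)=\sup_{F\ne0}\frac{\|\delta_F(\sT_t-\sV_t)\|}{|F|^4},\qquad
\Delta_2(t)=\sup_{F\ne0}\frac{\|\delta_F\sQ_t\|}{|F|^6}.
\]
Duhamel's formula $\sT_t=\sV_t+\int_0^t\sV_u\sW\sT_{t-u}du$ holds because $\sV$
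preserves the sets $\{|F|\le n\}$, on which all rates are bounded. Applying it
twice and using \eqref{contr}, we get
\begin{equation}\label{base}
\Delta_2(t)\le C(|\pi|t)^2e^{C|\pi|t}.
\end{equation}

By \eqref{contr} and Proposition \ref{p:first},
\[
\|\delta_F(\sT_t-\sV_t)\|\le C_1|F|^4\omega(t)
+\min\big\{\Delta_2(t)|F|^6,\ (1+m(t))|F|^2\big\}.
\]
Bound the minimum by the geometric mean. Together with $m(t)=\|\iota\sT_t\|$ this gives
\begin{equation}\label{interp}
\Delta_1(t)\le C_1\omega(t)+\sqrt{(1+m(t))\Delta_2(t)},\qquad
m(t)\le1+C_1\omega(t)+\Delta_2(t).
\end{equation}

The identities $\sT_{2t}=\sT_t\sT_t$, $\sV_{2t}=\sV_t\sV_t$ and
$\sJ_{2t}=\sJ_t\sV_t+\sV_t\sJ_t$ imply
\[
\sQ_{2t}=\sV_t\sQ_t+\sQ_t\sT_t+\sJ_t(\sT_t-\sV_t).
\]
Recall that $\sV_t$ does not increase the number of variables, and that $\sJ_t$
multiplies it by at most $k+1$. Therefore, with $C_2=(k+1)^2C_1$,
\begin{equation}\label{rec}
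\Delta_2(2t)\le(1+m(t))\Delta_2(t)+C_2\,\omega(t)\Delta_1(t).
\end{equation}

Since $5/2<2^{3/2}$, we can choose $A$ so large that
\[
\tfrac52A+C_2(C_1+2\sqrt A)\le2^{3/2}A.
\]
Then choose $\epsilon_0\in(0,1)$ with
$C_1\epsilon_0^{3/4}+A\epsilon_0^{3/2}\le1/2$. Suppose that $t\le\epsilon_0N$ and
$\Delta_2(t)\le A\omega(t)^2$. By \eqref{interp}, $m(t)\le3/2$ and
$\Delta_1(t)\le(C_1+2\sqrt A)\omega(t)$. By \eqref{rec},
\[
\Delta_2(2t)\le2^{3/2}A\,\omega(t)^2=A\,\omega(2t)^2.
\]
For each fixed $N$, \eqref{base} shows that $\Delta_2(t)\le A\omega(t)^2$ for all
sufficiently small $t$. Repeated doubling extends this to all
$t\le\epsilon_0N$. The other two bounds follow from \eqref{interp}.
\end{proof}

\subsection{Drift and branching rate}

Fix $K>0$ and $\phi\in C_b^\infty(\R^d)$, and let $0<\epsilon\le\epsilon_0$. We
write $o_*(1)$ for any quantity bounded in absolute value by a deterministic
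$a(N,\epsilon)$ with $\lim_{\epsilon\to0}\limsup_{N\to\infty}a(N,\epsilon)=0$,
uniformly over configurations with $X(1)\le K+1$. Constants may now depend on $K$
and $\phi$.

Let $P^N_r\phi(y)=E\phi(y-B_{Nr}/b(N))$, so that
$\Gamma_\xi(\iota\sV_{Nr},\phi)=X(P^N_r\phi)$. Bounded Lipschitz functions are
$\gamma$-H\"older, so \eqref{mom} gives
\begin{equation}\label{PN}
\sup_{r\le\epsilon}\|P^N_r\phi-\phi\|_\infty=o_*(1).
\end{equation}
By Lemma \ref{l:slow}, $N'\tp_{Nr/2}(0)\to0$ for each $r>0$.

\begin{proposition}\label{p:drift}
$\epsilon^{-1}\Gamma_\xi(\iota\sT_{N\epsilon}-\iota,\phi)=X(\cA\phi+\theta\phi)+o_*(1)$.
\end{proposition}

\begin{proof}
Write $\sT=\sV+\sJ+\sQ$. By (A1) and the Lipschitz continuity of $\phi$, the
function $P^N_\epsilon\phi$ converges uniformly to $E\phi(\cdot+Y_\epsilon)$.
Since $\cA^2\phi$ is bounded, $\sV-I$ contributes $X(\cA\phi)+o_*(1)$. By
Proposition \ref{p:key} and \eqref{lip}, $\sQ$ contributes $O(\epsilon^{1/2})$.
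By translation invariance, $\sJ$ contributes
\[
\frac1\epsilon\int_0^\epsilon N\,\Gamma_\xi(\nu_{Nr},P^N_{\epsilon-r}\phi)\,dr .
\]
The integrand is bounded by $Cr^{-\kappa}$, by Lemma \ref{l:nu}. In view of
\eqref{PN} and Fatou's lemma, it suffices to show that for each $r\in(0,1)$
\begin{equation}\label{driftr}
\limsup_{N\to\infty}\ \sup_{\xi,\psi}\big|N\Gamma_\xi(\nu_{Nr},\psi)-\theta X(\psi)\big|
\le Cr^{\gamma/\alpha-\kappa}.
\end{equation}
Here $X(1)\le K+1$, and $\psi$ ranges over the functions whose supremum and
Lipschitz constant are at most those of $\phi$.

Put $t=Nr$. By Lemmas \ref{l:lin} and \ref{l:nu}, replacing
$N\Gamma_\xi(\nu_t,\psi)$ by its linear part causes an error of at most
$CN'\tp_{t/2}(0)r^{-\kappa}$, which tends to $0$.

Next we replace $\psi((y-a)/b(N))$ by $\psi(y/b(N))$ in the linear part. For fixed
$y$, let $f(a)$ be the difference of these two numbers. Then $f(0)=0$ and
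$|f(a)-f(a')|\le C(|a-a'|/b(N))^\gamma$. The error belonging to $y$ is
\[
N\sum_g\pi(g)\,E\Big[\sum_a\hat g_t(\{a\})f(a)-f(\hB^0_t)\Big].
\]
On $\{\tau>t\}$ the bracket is at most $C(D_t/b(N))^\gamma$ in absolute value. On
$\{\tau\le t\}$ we have $\hat g_\tau=I_Z$, and the conditional mean of the bracket
at time $\tau$ is
\[
\sum_zp_{t-\tau}(z)\big(f(Z+z)-f(\hB^0_\tau+z)\big)=O\big((D_\tau/b(N))^\gamma\big).
\]
By \eqref{Dpi} the error is at most $CN\lambda(t)(b(1+t)/b(N))^\gamma$, which
tends to $Cr^{\gamma/\alpha-\kappa}$.

What remains is $N\nu_t(\ell)X(\psi)$, where $\nu_s(\ell)=\sum_F\nu_s(F)\ell(F)$.
By (P2), $N\nu_N(\ell)\to\theta$. The value $\ell(\hat F_s)$ can change only when
two variables of $\hat F_s$ meet. So \eqref{pair}, applied between times $t/2$ and
$t$ with $f=H_N$, gives
\[
N|\nu_N(\ell)-\nu_t(\ell)|\le CN|\nu_{t/2}|\,\tp_{t/2}(0)R(N)\to0 .
\]
This proves \eqref{driftr}.
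\end{proof}

To treat the flip rate, write $\oplus$ for addition modulo $2$ and put
\[
\mu_*=\frac1{h(N)}\sum_ep(e)\,\delta_{I_0\oplus I_e}.
\]
Let $c_N(y,\xi)$ be the flip rate at $y$. The rules in $\pi$ contribute at most
$(k+1)|\pi||\xi|$ to $\sum_yc_N(y,\xi)$, and $|\pi|/h(N)\to0$. Hence, for bounded $\psi$,
\begin{equation}\label{rate}
\frac N{(N')^2}\sum_y\psi\Big(\frac y{b(N)}\Big)c_N(y,\xi)=\Gamma_\xi(\mu_*,\psi)+o_*(1).
\end{equation}

\begin{proposition}\label{p:branch}
We have $\|\mu_*\sT_{Nr}\|\le Cr^{-1/4}$ for $0<r\le\epsilon_0$. For $\psi\in C_b^\infty$,
\[
\frac1\epsilon\int_0^\epsilon\Gamma_\xi(\mu_*\sT_{Nr},\psi)\,dr=2X(\psi)+o_*(1).
\]
\end{proposition}

\begin{proof}
Under $\sV$, the function $I_0\oplus I_e$ becomes zero at the time $\tau$ when its
two variables meet. So, by \eqref{potter},
\[
\|\mu_*\sV_s\|=4h(s)/h(N)\le C(N/s)^{1/4},\qquad0<s\le N.
\]
Let $t=Nr$ and $t_j=2^{-j}t$. Telescoping gives
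\[
\mu_*(\sT_t-\sV_t)=\sum_{j\ge1}\mu_*\sV_{t_j}(\sT_{t_j}-\sV_{t_j})\sT_{t-2t_j}.
\]
By Proposition \ref{p:key} and \eqref{contr},
\[
\|\mu_*(\sT_t-\sV_t)\|\le C\sum_{j\ge1}(N/t_j)^{1/4}\omega(t_j)\le Cr^{1/2}.
\]
This proves the first claim, and allows us to replace $\sT$ by $\sV$ in the second.

For fixed $r$, Lemma \ref{l:lin} shows that $\Gamma_\xi(\mu_*\sV_t,\psi)$ differs
by $o(1)$ from
\[
\frac1{N'h(N)}\sum_{y\in\xi}E\Big[\psi\Big(\frac{y-\hB^0_t}{b(N)}\Big)
+\psi\Big(\frac{y-\hB^e_t}{b(N)}\Big);\ \tau>t\Big],
\]
where $e$ has law $p$. We have $\sum_ep(e)|e|^\gamma<\infty$ by \eqref{mom}. So
Lemma \ref{l:stop} with $A=\{0,e\}$ and \eqref{potter} give
$ED^\gamma_{\tau\wedge t}\le Ch(t)b(t)^\gamma$ for $t\ge1$. The last display is therefore
\[
\frac{h(Nr)}{h(N)}\Big(2X(\psi)+O\big((b(Nr)/b(N))^\gamma\big)\Big).
\]
Let $N\to\infty$, and integrate over $r$ using the bound $Cr^{-1/4}$.
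\end{proof}

\subsection{Semimartingale decompositions}

Assume $X_0^N(1)\le K$, and let $\zeta=\zeta_K=\inf\{t:X^N_t(1)>K\}$.

\begin{proposition}\label{p:semi}
For $T>0$ and $\phi\in C_b^\infty$ there are square integrable martingales $M^N$,
with $M^N_0=0$ and jumps of size $O(1/N')$, such that
\begin{gather}
\sup_{t\le T}\Big|X^N_{t\wedge\zeta}(\phi)-X^N_0(\phi)
-\int_0^{t\wedge\zeta}X^N_s(\cA\phi+\theta\phi)\,ds-M^N_t\Big|\le a_N,\label{dec}\\
E\sup_{t\le T}\Big|\langle M^N\rangle_t-2\int_0^{t\wedge\zeta}X^N_s(\phi^2)\,ds\Big|\to0,\label{qv}
\end{gather}
where $a_N\to0$ is deterministic.
\end{proposition}

\begin{proof}
Let $L$ be the generator of $\xi_t$ on finite sets. Its total jump rate at $\xi$
is at most $C|\xi|$. By duality and the backward equation,
$NL\,\Gamma_\cdot(\mu\sT_{Nr},\phi)=\partial_r\Gamma_\cdot(\mu\sT_{Nr},\phi)$. Define
\[
U(\xi)=\frac1\epsilon\int_0^\epsilon\Gamma_\xi(\iota\sT_{Nr},\phi)\,dr .
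\]
Then $NLU=\epsilon^{-1}\Gamma_\xi(\iota\sT_{N\epsilon}-\iota,\phi)$. By
\eqref{lip}, \eqref{PN} and Proposition \ref{p:key},
\[
U(\xi)=X(\phi)+o_*(1),\qquad
\big(N'(U(\xi^y)-U(\xi))\big)^2=\phi(y/b(N))^2+o_*(1),
\]
uniformly in $y$. Let $M^N$ be the Dynkin martingale of $U(\xi_{N(t\wedge\zeta)})$.
Proposition \ref{p:drift} gives \eqref{dec} with $o_*(1)$ in place of $a_N$. Write
\[
A_t(\psi)=\int_0^{t\wedge\zeta}\Gamma_{\xi_{Ns}}(\mu_*,\psi)\,ds.
\]
By \eqref{rate}, for $t\le T$,
\begin{equation}\label{br}
\langle M^N\rangle_t=A_t(\phi^2)+o_*(1)\,(1+A_T(1)).
\end{equation}

To evaluate $A_t(\psi)$ for $\psi\in\{1,\phi^2\}$, define
\[
\tilde U(\xi)=\int_0^\epsilon(1-r/\epsilon)\,\Gamma_\xi(\mu_*\sT_{Nr},\psi)\,dr .
\]
Integration by parts and Proposition \ref{p:branch} give
\[
NL\tilde U=-\Gamma_\xi(\mu_*,\psi)+2X(\psi)+o_*(1).
\]
The same proposition and \eqref{lip} show that $|\tilde U|$ and
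$N'|\tilde U(\xi^y)-\tilde U(\xi)|$ are at most $C\epsilon^{3/4}$. If $\tilde M$ is
the corresponding stopped Dynkin martingale, then for $t\le T$
\[
A_t(\psi)=2\int_0^{t\wedge\zeta}X^N_s(\psi)\,ds+\tilde M_t+o_*(1),\qquad
\langle\tilde M\rangle_T\le C\epsilon^{3/2}(1+A_T(1)).
\]
Taking $\psi=1$ and expectations gives $EA_T(1)\le2KT+o_*(1)$. By Doob's
inequality, $E\sup_{t\le T}|\tilde M_t|=o_*(1)$. With \eqref{br}, this shows that
the left side of \eqref{qv} is $o_*(1)$. Finally, let $\epsilon=\epsilon_N\to0$
sufficiently slowly.
\end{proof}

\subsection{Convergence theorem}

\begin{proof}[Proof of Theorem \ref{t:gen}]
Assume (A2), and take $K>\sup_NX^N_0(1)$. Let $\phi\in C_b^\infty$ be nonnegative
and $u>0$. Stop \eqref{dec} when $X^N(\phi)$ first exceeds $u$, take expectations,
and apply Gronwall's lemma. This gives
\begin{equation}\label{max}
\limsup_NP\Big(\sup_{t\le T}X^N_{t\wedge\zeta}(\phi)>u\Big)
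\le\frac{e^{|\theta|T}}u\big(X_0(\phi)+KT\|\cA\phi\|_\infty\big).
\end{equation}
With $\phi=1$ and $u=K$ we get $\limsup_NP(\zeta_K\le T)\le e^{|\theta|T}X_0(1)/K$.

Next take a smooth $\phi_1$ with
$1_{\{|x|\ge2\}}\le\phi_1\le1_{\{|x|\ge1\}}$, and put $\phi_n(x)=\phi_1(x/n)$.
Strict stability gives $\|\cA\phi_n\|_\infty=n^{-\alpha}\|\cA\phi_1\|_\infty$, and
$X_0(\phi_n)\to0$. So \eqref{max} yields the compact containment condition: for
each $u,T>0$ there is $n$ such that
\[
\sup_NP\Big(\sup_{t\le T}X^N_t(\{|x|>n\})>u\Big)<u.
\]

By \eqref{qv}, the processes $\langle M^N\rangle$ are $C$-tight. Square integrable
martingales with $C$-tight square functions and vanishing jumps are $C$-tight
\cite[VI.4.13 and VI.3.26]{JS}. By \eqref{dec} and the bound on $\zeta_K$,
$X^N(\phi)$ is $C$-tight for each $\phi\in C_b^\infty$. Together with compact
containment, this implies that $X^N$ is $C$-tight \cite[Theorem II.4.1]{P02}.

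Let $X$ be a subsequential limit. For $K$ outside a countable set, $\zeta_K$ is a
continuous functional at almost every path of $X$. By \eqref{dec} the martingales
$M^N$ are uniformly bounded on $[0,T]$, and \eqref{qv} holds in $L^1$. The
martingale property of $M^N$ and of $(M^N)^2-\langle M^N\rangle$ therefore passes
to the limit. Hence \eqref{MP}, stopped at $\zeta_K$, is a martingale with square
function $2\int_0^{t\wedge\zeta_K}X_s(\phi^2)ds$. Letting $K\to\infty$ shows that
$X$ has law $P^{2,\theta}_{X_0}$.

Proposition \ref{p:semi} uses no information on $\xi^N_0$ other than
$X^N_0(1)\le K$. The same argument with $\phi=1$ alone thus proves the assertion
about the total mass.
\end{proof}

\section{Proofs of Theorems \ref{t:LV} and \ref{t:sharp}}

\begin{proof}[Proof of Theorem \ref{t:LV}]
We omit the superscript $N$. Let $\alpha_*=\alpha_0\wedge\alpha_1$ and
$v_N=1\wedge\alpha_*$. Since $Nq(N)\to\infty$, (A3) gives $v_N\to1$. Choose $e,e'$
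independently with law $p$, and apply the four rules below at the stated total
rates. The last two columns are averaged over $e,e'$. They are obtained by
inspecting the five partitions of the three walks.
\[
\begin{array}{c|c|c|c}
\text{rule }g&\text{rate}&P(\tau(g)>t)&E\ell(\hat g_t)-1\\ \hline
\text{majority of }I_0,I_e,I_{e'}&(\alpha_*-1)^+&q(t)&-q(t)\\
I_0\oplus I_e\oplus I_{e'}&(1-\alpha_*)^+/2&q(t)&2q(t)\\
I_0\vee(I_e\wedge I_{e'})&\alpha_0-\alpha_*&\beta(t)+q(t)&\beta(t)\\
I_0\wedge(I_e\vee I_{e'})&\alpha_1-\alpha_*&\beta(t)+q(t)&-\beta(t)-q(t)
\end{array}
\]
One application of these rules flips a $0$ with probability $f_1^2$, $2f_0f_1$,
$f_1^2$ and $0$ respectively. It flips a $1$ with probability $f_0^2$, $2f_0f_1$,
$0$ and $f_0^2$. Adding voter steps at rate $v_N$ gives exactly the
Lotka--Volterra rates.

Since $\beta+q\le h$, (A3) implies
\[
\sum_g\pi_N(g)P(\tau(g)>t)\le\frac CN\Big(\frac{q(t)}{q(N)}+\frac{h(t)}{h(N)}\Big),\qquad
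\sum_g\pi_N(g)(1+\operatorname{rad}g)^\gamma\le\frac C{Nq(N)}.
\]
So (P1) follows from Lemma \ref{l:slow}(b) and \eqref{potter}. The expression in
(P2) equals
\[
N\big[(1-\alpha_*)q+(\alpha_0-\alpha_*)\beta-(\alpha_1-\alpha_*)(\beta+q)\big](N)=\theta_N.
\]
Theorem \ref{t:gen} gives the convergence.

To prove \eqref{sym}, let $\bar h(t)=P(\hB^e_t\ne\hB^{e'}_t)$ and
$\bar\beta(t)=P(\hB^0_t=\hB^e_t\ne\hB^{e'}_t)$. Then $h=\beta+\bar\beta+q$ and
$\bar h=2\bar\beta+q$, so $2\beta+q=2h-\bar h$. If $p$ is symmetric, the backward
equation for the difference walk gives $h'=2(\bar h-h)$. Thus
$\int_0^t(h-\bar h)\,ds$ is bounded. Both functions are slowly varying, so
Karamata's theorem gives $\bar h\sim h$. Hence $\beta=(h-q)/2+o(h)$, and
\eqref{sym} follows.
\end{proof}

\begin{remark}\label{r:fr}
Let $p$ be supported in a finite set $\Lambda\ni0$ with at least three points.
Suppose the flip rate at $0$ is the voter rate plus $c^*_N(\xi|_\Lambda)$, where
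$c_N^*$ vanishes on the two constant patterns. Let $h_\Lambda$ and $q_\Lambda$ be
the sums of the non-meeting probabilities over the pairs and over the triples in
$\Lambda$. Assume that
\[
\max_\sigma|c_N^*(\sigma)|\le\frac C{Nq_\Lambda(N)},\qquad
\max_\sigma|c^*_N(\sigma)-c^*_N(1-\sigma)|\le\frac C{Nh_\Lambda(N)}.
\]
Lower the voter rate to $v_N=1-C'\max|c^*_N|$, so that the remaining flip rate is
nonnegative. Split the remainder into rules ``flip if the pattern is $\sigma$ or
$1-\sigma$'', at rates $O(1/(Nq_\Lambda(N)))$, and rules ``flip if the pattern is
$\sigma$'', at rates $O(1/(Nh_\Lambda(N)))$. A rule of the first kind commutes
with exchanging $0$ and $1$, so it becomes a coordinate once at most two walks
remain. A rule of the second kind does so once a single walk remains. Hence (P1)
holds by Lemma \ref{l:slow}(b), and Theorem \ref{t:gen} applies whenever the limit
in (P2) exists. In the plane the two orders above are $(\log N)^3/N$ and
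$\log N/N$, as in \cite{CMP10,CP23}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Here $d=1<\alpha$. Suppose that $X^N\Rightarrow X$, where $X$ has law
$P^{c,\theta}_{X_0}$ with $c>0$ and $X_0\ne0$.

Assume first that $N'/b(N)$ is bounded below along a subsequence. Each site holds
at most one particle, so $X_1(\phi)$ is bounded for every continuous $\phi\ge0$ of
compact support. But $X_1(\phi)$ is infinitely divisible, and it has positive
variance for a suitable $\phi$. This is impossible, since a bounded infinitely
divisible variable is constant.

Hence $N'/b(N)\to0$. Let $w(z)=\int_0^\infty e^{-s/N}\tp_s(z)\,ds$. By \eqref{mom}
and Karamata's theorem, $w(z)\le w(0)\le CN/b(N)$. Put
\[
\Psi(\xi)=\sum_{x,y\in\xi}\Big(1-\frac{w(x-y)}{w(0)}\Big),\qquad0\le\Psi(\xi)\le|\xi|^2.
\]
The diagonal terms vanish. So the voter generator $L$ acts on $\Psi$ by applying
the generator of the difference walk to the summand. The latter generator sends
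$w$ to $w/N-1_{\{0\}}$. Therefore
\[
L\Psi(\xi)=\frac{|\xi|}{w(0)}-\frac1N\sum_{x,y\in\xi}\frac{w(x-y)}{w(0)}
\ge\frac{|\xi|}{w(0)}-\frac{|\xi|^2}N.
\]
For large $K$, Dynkin's formula up to time $N(1\wedge\zeta_K)$ gives
\[
E\int_0^{1\wedge\zeta_K}X^N_s(1)\,ds\le CK^2\frac{N'w(0)}N\le CK^2\frac{N'}{b(N)}\to0 .
\]
Since $X^N(1)$ is a martingale, $P(\zeta_K\le1)\le X_0^N(1)/K$. It follows that
$\int_0^1X_s(1)ds=0$ almost surely. This contradicts $X_0\ne0$ and the continuity of $X$.
\end{proof}

\section{Asymptotics of the Voter Model}

As in \cite{CP04}, we derive the asymptotics from the invariance principle. We
also use that principle to obtain the required upper bound on $\rho$.

\begin{proof}[Proof of Theorem \ref{t:voter}]
For each $N$ choose $\lfloor N'\rfloor$ sites, and run independent voter models
$\xi^{(i)}$ from them. Their union can be coupled with the voter model started
from all these sites. The coupling breaks at rate at most
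$2\sum_{i\ne j}\sum_{x\in\xi^{(i)}_s,\,y\in\xi^{(j)}_s}p(y-x)$. For fixed $N$, the
integral of this rate over $[0,N]$ tends to $0$ in probability as the sites move
apart. So we may choose them such that the coupling fails before time $N$ with
probability at most $1/N$.

The diffusion of Theorem \ref{t:gen} with $\theta=0$ and $z=1$ satisfies
$Ee^{-uZ_1}=e^{-u/(1+u)}$. That theorem therefore gives
\begin{equation}\label{lap}
\Phi_N(u):=N'E\big(1-e^{-u|\xi^0_N|/N'}\big)\to\frac u{1+u},\qquad u>0 .
\end{equation}
Since $N'\rho(N)\ge\Phi_N(u)$ for every $u$, we have $\liminf N'\rho(N)\ge1$.

For the upper bound, additivity and the Markov property give
$\rho(t+N)\le E\big(1\wedge|\xi^0_N|\rho(t)\big)$. Also
$1\wedge y\le(1-e^{-uy})/(1-e^{-u})$ for $y\ge0$. So $\rho(t)\le K/N'$ implies
$N'\rho(t+N)\le\Phi_N(uK)/(1-e^{-u})$. Take $u$ large in \eqref{lap}. We find that
for all $K,\epsilon>0$ there is $N_0$ such that, for $N\ge N_0$ and $t\ge0$,
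\begin{equation}\label{impl}
\rho(t)\le K/N'\quad\Longrightarrow\quad\rho(t+N)\le(1+\epsilon)/N'.
\end{equation}

Take $K=4$ and $\epsilon=1$, and put $N_j=2^jN_0$. Since $h$ is nonincreasing,
$N_{j+1}'\le2N_j'$. The process $|\xi^0_t|$ is a nonnegative integer-valued
martingale whose jump rate is bounded below until it reaches $0$. Hence
$\rho(t)\to0$, and $\rho(t_0)\le4/N_0'$ for some $t_0$. Induction with
\eqref{impl} gives $\rho(t_0+N_j-N_0)\le4/N_j'$ for all $j$. By monotonicity,
$\rho(t)\le C/(th(t))$ for large $t$.

Now fix $\epsilon>0$. The last bound gives $\rho(\epsilon N)\le K/N'$ for some $K$
and all large $N$. By \eqref{impl},
$\limsup N'\rho((1+\epsilon)N)\le1+\epsilon$. Since $h$ is slowly varying and
$\epsilon$ is arbitrary, $th(t)\rho(t)\to1$. Finally, \eqref{lap} yields
\[
E\big(e^{-u|\xi^0_N|/N'}\,\big|\,\xi^0_N\ne\emptyset\big)
=1-\frac{\Phi_N(u)}{N'\rho(N)}\to\frac1{1+u},
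\]
which is the Laplace transform of the standard exponential law.
\end{proof}

\end{document}
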